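# A short proof that the Poisson centre at infinity of a periodic grading is a polynomial ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite order automorphism of a reductive Lie algebra $\mathfrak g$ defines a nilpotent contraction $\mathfrak g_{(\infty)}$. Yakimova proved that the Poisson centre of $S(\mathfrak g_{(\infty)})$ is a polynomial ring and found its generators. We give a short proof, uniform in $\mathfrak g$ and in the automorphism. It rests on Kostant's slice and the finiteness of the number of nilpotent orbits. The codimension-two theorem on which the original proof depends comes out as a corollary.

## 1. Introduction

The field $\Bbbk$ is algebraically closed of characteristic zero. Let $\mathfrak g$ be a reductive Lie algebra of rank $l$, let $\vartheta$ be an automorphism of order $m$, and let $\zeta$ be a primitive $m$-th root of unity. Write $\mathfrak g_i$ for the $\zeta^i$-eigenspace of $\vartheta$, and put $r=\operatorname{rk}\mathfrak g_0$.

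The Lie algebra $\mathfrak g_{(\infty)}$ is the vector space $\mathfrak g$ with the following bracket, for $x\in\mathfrak g_i$, $y\in\mathfrak g_j$ and $0\le i,j<m$:
$$
[x,y]_\infty=\begin{cases}[x,y]&\text{if } i+j\ge m,\\ 0&\text{if } i+j<m.\end{cases}
$$
Put $\mathcal Z_\infty=S(\mathfrak g_{(\infty)})^{\mathfrak g_{(\infty)}}$. The algebra $\mathfrak g_0$ acts on $\mathfrak g_{(\infty)}$ through the original bracket, and we put $\tilde{\mathfrak g}=\mathfrak g_0\ltimes\mathfrak g_{(\infty)}$.

Let $F_1,\dots,F_r$ be homogeneous free generators of $S(\mathfrak g_0)^{\mathfrak g_0}$. Let $H_1,\dots,H_l$ be any homogeneous free generators of $S(\mathfrak g)^{\mathfrak g}$ that are eigenvectors of $\vartheta$, say
$$
\vartheta(H_j)=\zeta^{r_j}H_j,\qquad 0\le r_j<m .
$$
Give $\mathfrak g_i$ weight $i$ for $0\le i<m$, and let $H_{j,k}$ be the component of $H_j$ of weight $k$. It vanishes unless $k\equiv r_j \pmod m$.

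**Theorem 1** (Yakimova [Y2, Proposition 4.7 and Theorem 4.6]). *Exactly $l-r$ of the numbers $r_j$ are non-zero. For these $j$, the polynomial $H_{j,r_j}$ is the lowest non-zero component of $H_j$. Moreover:*

*(a) $\mathcal Z_\infty$ is freely generated by a basis of $\mathfrak g_0$ and the $H_{j,r_j}$ with $r_j\ne0$.*

*(b) $\mathcal Z_\infty^{\mathfrak g_0}$ is freely generated by $F_1,\dots,F_r$ and the $H_{j,r_j}$ with $r_j\neq0$.*

### Earlier work

For inner $\vartheta$, the theorem says that $\mathcal Z_\infty=S(\mathfrak g_0)$. This case is due to Panyushev and Yakimova [PY1]. The related invariants of untwisted truncated current algebras were found by Raïs and Tauvel [RT], and the invariants under the unipotent radical by Panyushev [P1]. Panyushev [P2] treated twisted truncated current algebras, including $\tilde{\mathfrak g}$, when $\mathfrak g_0$ contains a regular nilpotent element of $\mathfrak g$. Slofstra [Sl] found the invariants of standard parahoric subalgebras of twisted loop algebras.

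To my knowledge, the only proof of Theorem 1 in general is that of [Y2]. The later paper [PY2] uses the theorem as an input. The proof in [Y2] first shows that the singular set in $\tilde{\mathfrak g}^*$ has codimension at least two. That step uses:

- Kac's classification of finite order automorphisms;
- an analysis of folded root systems, with $\mathsf D_4$ treated separately;
- explicit stabiliser computations for sums of copies of $\mathfrak{sl}_3$;
- an index theorem for a second contraction of $\mathfrak g$.

It then applies the theory of good generating systems [Y1] and a criterion for a subalgebra of a polynomial ring to be algebraically closed.

### What is new

The contribution of this note is a proof that needs none of these tools and has no case distinctions. Over a generic point of $\mathfrak g_0^*$ the invariants are easy to find. The difficulty is to rule out denominators along hypersurfaces in $\mathfrak g_0^*$. Any such hypersurface would contain all nilpotent elements, so it suffices to find *one* nilpotent element over which the proposed generators remain algebraically independent. We show that they take every possible value over the nilpotent cone. As the cone has finitely many orbits, one of those orbits works.

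The two lemmas used have familiar relatives. Lemma 3 is a twisted polynomial form of the non-emptiness of affine Springer fibres; compare [KL] and the use of Kostant's slice for loop algebras in [Sl, Z]. Lemma 4 is the usual normal form for a current with regular semisimple constant term; compare [Sl]. Both are proved in full below.

Sections 2–4 prove Theorem 1. Section 5 also recovers the results of [Y2] on $\tilde{\mathfrak g}$.

## 2. Truncated currents

Choose an invariant non-degenerate symmetric form $(\ ,\ )$ on $\mathfrak g$ as follows. On $[\mathfrak g,\mathfrak g]$ it is the Killing form, and on the centre it makes some eigenbasis of $\vartheta$ orthonormal. Use it to identify $S(\mathfrak g)$ with $\Bbbk[\mathfrak g]$.

Let $\theta$ be the transpose of $\vartheta$. It equals $\vartheta^{-1}$ on $[\mathfrak g,\mathfrak g]$ and $\vartheta$ on the centre, so it is an automorphism of order $m$. Its $\zeta^k$-eigenspace $V_k$ is dual to $\mathfrak g_k$, and
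$$
V_0=\mathfrak g_0,\qquad H_j\circ\theta=\zeta^{r_j}H_j .
$$

For $n\ge0$, consider the Lie algebras
$$
N_n=\bigoplus_{k=1}^n t^kV_k\ \subset\ L_n=\mathfrak g_0\oplus N_n\ \subset\ \mathfrak g[t]/(t^{n+1}).
$$
For $\xi\in L_n$, let $P_{j,k}(\xi)$ be the coefficient of $t^k$ in $H_j(\xi(t))$. We use these polynomials for $(j,k)$ in the set
$$
I=\{(j,k): 1\le j\le l,\ \ 1\le k\le n,\ \ k\equiv r_j \bmod m\}.
$$
They are invariant under the adjoint action of $L_n$, because the polynomial identity $d_xH_j([y,x])=0$ remains true over $\Bbbk[t]/(t^{n+1})$. We regard $\Bbbk[\mathfrak g_0]$ as a subring of $\Bbbk[L_n]$ through the map $\xi\mapsto\xi(0)$.

**Theorem 2.** *The $P_{j,k}$ with $(j,k)\in I$ are algebraically independent over $\Bbbk[\mathfrak g_0]$, and*
$$
\Bbbk[L_n]^{N_n}=\Bbbk[\mathfrak g_0]\,[P_{j,k}:(j,k)\in I],
\qquad
\Bbbk[L_n]^{L_n}=\Bbbk[F_1,\dots,F_r]\,[P_{j,k}:(j,k)\in I].
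$$

Theorem 1 is the case $n=m-1$, as we check in Section 4.

### Classical facts

Let $G$ be the adjoint group of $\mathfrak g$, and put $\chi=(H_1,\dots,H_l):\mathfrak g\to\Bbbk^l$. Nilpotent elements of a reductive Lie algebra are understood to lie in its derived algebra. We use the following facts.

**(A)** [St, §§7–8] A finite order automorphism $\tau$ of $\mathfrak g$ preserves some Borel subalgebra and a Cartan subalgebra of it. The connected centraliser of $\tau$ in $G$ is reductive, with Lie algebra $\operatorname{ad}\mathfrak g^\tau$. Thus $\mathfrak g^\tau$ is reductive, and its adjoint orbits are the orbits of this group. An element of $\mathfrak g^\tau$ that is nilpotent in $\mathfrak g$ is nilpotent in $\mathfrak g^\tau$.

**(B)** [K] If $e,f$ are the nilpotent members of a principal $\mathfrak{sl}_2$-triple, then $\chi$ maps $e+\mathfrak g^f$ isomorphically onto $\Bbbk^l$. The differentials $d_xH_j$ are linearly independent at every regular $x$. The fibre $\chi^{-1}(0)$ is the nilpotent cone.

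**(C)** A reductive Lie algebra has finitely many nilpotent orbits, and each has $0$ in its closure [K]. A parabolic subalgebra meets every adjoint orbit, since every element lies in a Borel subalgebra.

Let $G_0$ be the connected centraliser of $\theta$ in $G$. Fix a $\theta$-stable pair $\mathfrak t\subset\mathfrak b$ as in (A), and let $2\rho^\vee$ be the sum of the positive coroots. Call $x\in\mathfrak g_0$ *generic* if it is regular semisimple in $\mathfrak g$. The generic elements form an open subset of $\mathfrak g_0$. It is dense because it contains $2\rho^\vee$.

## 3. Proof of Theorem 2

### Lifting curves

**Lemma 3.** *Let $c=(c_1,\dots,c_l)$ with $c_j\in t^{r_j}\Bbbk[t^m]$. There is $\xi\in\mathfrak g[t]$ such that $\xi(\zeta t)=\theta\xi(t)$ and $\chi(\xi(t))=c(t)$.*

*Proof.* We first solve the problem for an automorphism $\sigma$ that preserves Kostant's slice. We then move from $\sigma$ to $\theta$ in small steps.

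*Step 1.* The automorphism $\theta$ permutes the simple roots. Let $O$ be an orbit, of size $d$. Then $d$ divides $m$, and $\theta^d$ acts on all the root spaces belonging to $O$ by the same $(m/d)$-th root of unity. Write this root of unity as $\zeta^{dp_O}$ with $p_O\in\mathbb Z$.

Define $h\in\mathfrak t\cap[\mathfrak g,\mathfrak g]$ by $\alpha(h)=p_O$ for all $O$ and all $\alpha\in O$. Then $\theta h=h$, and $\operatorname{ad}h$ has integer eigenvalues. For $s\in\Bbbk^\times$, let $s^h\in G$ be the element acting by $s^a$ on the $a$-eigenspace of $\operatorname{ad}h$. It commutes with $\theta$.

Put $\sigma=\theta\zeta^{-h}$. Then $\sigma^m=1$, and $\sigma^d$ is the identity on the root spaces belonging to $O$. Hence we can choose simple root vectors that are permuted by $\sigma$. Their sum $e$ is fixed by $\sigma$. So is $2\rho^\vee$, and therefore so is the principal triple $(e,2\rho^\vee,f)$.

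By (B), there is a unique polynomial curve $y(t)$ in $e+\mathfrak g^f$ with $\chi(y(t))=c(t)$. The curves $y(\zeta t)$ and $\sigma y(t)$ both lie in this slice. They have the same image under $\chi$, since $H_j\circ\sigma=\zeta^{r_j}H_j$. Thus $y(\zeta t)=\sigma y(t)$.

*Step 2.* Choose an integer $q\ge1$ divisible by every non-zero eigenvalue of $\operatorname{ad}h$. Choose a primitive $qm$-th root of unity $\omega$ with $\omega^q=\zeta$. Put $\sigma_i=\sigma\omega^{ih}$. These automorphisms have finite order, and $\sigma_0=\sigma$, $\sigma_q=\theta$. We construct $y_0,\dots,y_q\in\mathfrak g[u]$ satisfying
$$
y_i(\omega u)=\sigma_i\,y_i(u),\qquad \chi(y_i(u))=c(u^q). \tag{1}
$$
Start with $y_0(u)=y(u^q)$.

Suppose that $y_i$ is given. Both $y_i(0)$ and $h$ lie in the reductive algebra $\mathfrak g^{\sigma_i}$. The eigenspaces of $\operatorname{ad}h$ in $\mathfrak g^{\sigma_i}$ with non-negative eigenvalues span a parabolic subalgebra. By (A) and (C), we can conjugate $y_i$ by a constant element of $G$ commuting with $\sigma_i$ so that $y_i(0)$ lies in this parabolic subalgebra. This preserves (1). Now put
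$$
y_{i+1}(u)=u^h\,y_i(u).
$$
This Laurent polynomial satisfies (1) with $i+1$ in place of $i$. We must check that it has no pole.

Decompose $y_i$ by powers of $u$ and by eigenspaces of $\operatorname{ad}h$. A non-zero component $u^kv$ with $[h,v]=av$ becomes $u^{k+a}v$. Suppose that $a<0$. Then $k>0$, by our choice of $y_i(0)$. From $\sigma_iv=\omega^kv$ and $\sigma_i^m=\omega^{imh}$ we get $\omega^{km}=\omega^{iam}$, that is, $k\equiv ia\pmod q$. Since $a$ divides $q$, it divides $k$. Hence $k+a\ge0$, as required.

Finally, $y_q(\omega^mu)=\theta^my_q(u)=y_q(u)$. Therefore $y_q(u)=\xi(u^q)$ for some $\xi\in\mathfrak g[t]$, and (1) gives both properties of $\xi$. ∎

### The generic fibre

Fix $n$, and write $L=L_n$ and $N=N_n$. Let $P=(P_{j,k}):L\to\Bbbk^I$. For a function or map $\Phi$ on $L$ and $x\in\mathfrak g_0$, define $\Phi_x$ on $N$ by $\Phi_x(v)=\Phi(x+v)$.

**Lemma 4.** *Let $x\in\mathfrak g_0$ be generic. Then $P_x:N\to\Bbbk^I$ has surjective differential everywhere. For every $\Phi\in\Bbbk[L]^N$, the function $\Phi_x$ is a polynomial in the components of $P_x$.*

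*Proof.* Put $\mathfrak a=\mathfrak g^x$, $\mathfrak a_k=\mathfrak a\cap V_k$ and $A=\bigoplus_{k=1}^n t^k\mathfrak a_k$. Since $\operatorname{ad}x$ is semisimple, $V_k=\mathfrak a_k\oplus[V_k,x]$.

For $y\in V_k$, applying $\exp\operatorname{ad}(t^ky)$ to an element of $x+N$ adds $[y,x]$ to the coefficient of $t^k$ and leaves the lower coefficients unchanged. Doing this for $k=1,\dots,n$ in turn, we can move any element of $x+N$ into $x+A$. These transformations preserve $P$ and $\Phi$. So it suffices to show that $P_x:A\to\Bbbk^I$ is an isomorphism of varieties.

The forms $d_xH_j$ are linearly independent and vanish on $[\mathfrak g,x]$, so they give a basis of $\mathfrak a^*$. They also satisfy $d_xH_j\circ\theta=\zeta^{r_j}d_xH_j$. Hence
$$
\text{the forms } d_xH_j \text{ with } r_j\equiv k \bmod m \text{ give a basis of }\mathfrak a_k^*. \tag{2}
$$
For $a_i\in\mathfrak a_i$, Taylor's formula gives
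$$
P_{j,k}(x+ta_1+\dots+t^na_n)=d_xH_j(a_k)+(\text{a polynomial in }a_1,\dots,a_{k-1}).
$$
By (2), this triangular system has a polynomial inverse. ∎

### Extension to all fibres

Put
$$
U=\{x\in\mathfrak g_0 : P_x:N\to\Bbbk^I\text{ is dominant}\}.
$$
In characteristic zero, $P_x$ is dominant exactly when $d_vP_x$ is surjective for some $v$. Hence $U$ is open. It is stable under $G_0\times\Bbbk^\times$, because the $P_{j,k}$ are $G_0$-invariant and homogeneous.

*Step 1: $U$ contains a nilpotent element.* Given $b=(b_{j,k})\in\Bbbk^I$, apply Lemma 3 to $c_j=\sum_k b_{j,k}t^k$ and reduce modulo $t^{n+1}$. We obtain $x+v\in L$ with $P_x(v)=b$ and $\chi(x)=c(0)=0$. Thus $x$ is nilpotent in $\mathfrak g$, and hence in $\mathfrak g_0$. This proves that
$$
\Bbbk^I=\bigcup_{x\in\mathfrak g_0\text{ nilpotent}}P_x(N).
$$
The set $P_x(N)$ depends only on the $G_0$-orbit of $x$. By (C), the union has only finitely many distinct members, so one of them is dense.

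*Step 2: $\mathfrak g_0\setminus U$ has codimension at least two.* Otherwise it has an irreducible component $\{p=0\}$, where $p$ is an irreducible polynomial. This component is stable under the connected group $G_0\times\Bbbk^\times$. Hence $p$ is homogeneous of positive degree and invariant under the derived group of $G_0$. By (C), $p(x)=p(0)=0$ for every nilpotent $x\in\mathfrak g_0$. This contradicts Step 1.

*Step 3: generation.* Let $\Phi\in\Bbbk[L]^N$. Give the linear coordinates on $t^kV_k$ weight $k$. Then $P_{j,k}$ is homogeneous of weight $k>0$. Choose $w$ bounding the weights that occur in $\Phi$. Let $M_1,\dots,M_s$ be the monomials in the $P_{j,k}$ of weight at most $w$.

The functions $\Phi_x,(M_1)_x,\dots,(M_s)_x$ lie in the finite-dimensional space $W$ of polynomials on $N$ of weight at most $w$. They depend polynomially on $x$. For generic $x$, Lemma 4 and comparison of weights show that $\Phi_x$ is a linear combination of the $(M_i)_x$. By density,
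$$
\Phi_x\wedge(M_1)_x\wedge\dots\wedge(M_s)_x=0\quad\text{in }\textstyle\bigwedge^{s+1}W
$$
for all $x\in\mathfrak g_0$. For $x\in U$, the vectors $(M_i)_x$ are linearly independent. Therefore
$$
\Phi_x=\sum_i \lambda_i(x)\,(M_i)_x\qquad(x\in U)
$$
with unique coefficients $\lambda_i(x)$. They are regular on $U$ by Cramer's rule. By Step 2, they extend to polynomials on $\mathfrak g_0$. Thus $\Phi=\sum_i\lambda_iM_i$ lies in $\Bbbk[\mathfrak g_0][P_{j,k}]$.

Conversely, the elements of $\Bbbk[\mathfrak g_0]$ and the $P_{j,k}$ are $N$-invariant. The $P_{j,k}$ are algebraically independent over $\Bbbk[\mathfrak g_0]$, since the coefficients of any relation vanish on the dense set $U$. This proves the assertions about $\Bbbk[L]^N$.

The monomials in the $P_{j,k}$ thus form a basis of $\Bbbk[L]^N$ over $\Bbbk[\mathfrak g_0]$, and they are $\mathfrak g_0$-invariant. Taking $\mathfrak g_0$-invariants gives the formula for $\Bbbk[L]^L$. ∎

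## 4. Proof of Theorem 1

The map $y\mapsto t^{m-i}y$, for $y\in\mathfrak g_i$ and $0\le i<m$, gives identifications of Lie algebras
$$
\mathfrak g_{(\infty)}=\bigoplus_{k=1}^m t^k\mathfrak g_{-k}\ \subset\ 
\tilde{\mathfrak g}=\bigoplus_{k=0}^m t^k\mathfrak g_{-k}\ \subset\ \mathfrak g[t]/(t^{m+1}).
$$
Pair two currents $y(t)$ and $\xi(t)$ by taking the coefficient of $t^m$ in $(y(t),\xi(t))$. This identifies
$$
\mathfrak g_{(\infty)}^*=L_{m-1},\qquad \tilde{\mathfrak g}^*=L_m .
$$
Since the form is invariant, $\tilde{\mathfrak g}$ acts on both spaces by the truncated bracket. The centre of $\mathfrak g$ acts trivially, and $\mathfrak g_{-k}$ and $V_k$ have the same intersection with $[\mathfrak g,\mathfrak g]$. Therefore
$$
\mathcal Z_\infty=\Bbbk[L_{m-1}]^{N_{m-1}},\qquad
\mathcal Z_\infty^{\mathfrak g_0}=\Bbbk[L_{m-1}]^{L_{m-1}},\qquad
S(\tilde{\mathfrak g})^{\tilde{\mathfrak g}}=\Bbbk[L_m]^{L_m}. \tag{3}
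$$

For $n=m-1$ we have $I=\{(j,r_j):r_j\ne0\}$. Under our identification, $P_{j,r_j}$ is $H_{j,r_j}$ and $\Bbbk[\mathfrak g_0]$ is $S(\mathfrak g_0)$. So Theorem 2 gives (a) and (b). In particular, $H_{j,r_j}\neq0$ when $r_j\ne 0$, and it is then the lowest non-zero component of $H_j$.

Finally, let $x$ be generic. The centraliser $\mathfrak a_0=\mathfrak g_0^x$ of this semisimple element is abelian, so it is a Cartan subalgebra of $\mathfrak g_0$. By (2) with $k=0$, exactly $\dim\mathfrak a_0=r$ of the $r_j$ vanish. ∎

## 5. Complement: the algebra $\tilde{\mathfrak g}$

The results on $\tilde{\mathfrak g}$ from which [Y2] derives Theorem 1 now follow as well. Take $n=m$. For each $j$ there is exactly one $k$ with $(j,k)\in I$, and we write $P_j$ for this $P_{j,k}$.

**Corollary 5** (cf. [Y2, Theorems 4.4 and 4.5]). *The ring $S(\tilde{\mathfrak g})^{\tilde{\mathfrak g}}$ is freely generated by $F_1,\dots,F_r,P_1,\dots,P_l$, and $\tilde{\mathfrak g}$ has index $l+r$. The differentials of these generators are linearly dependent exactly on the singular set*
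$$
\tilde{\mathfrak g}^*_{\rm sing}=\{\xi\in\tilde{\mathfrak g}^*:\dim\tilde{\mathfrak g}^\xi>l+r\}.
$$
*This set has codimension at least two.*

*Proof.* The assertion about generators is Theorem 2 together with (3). For the rest we use two more classical facts [K], for both $\mathfrak g$ and $\mathfrak g_0$. The non-regular elements have codimension at least two, and the degrees of the basic invariants add up to $(\dim+\operatorname{rk})/2$.

Put
$$
\Omega=dF_1\wedge\dots\wedge dF_r\wedge dP_1\wedge\dots\wedge dP_l,
$$
and let $Z\subset L_m$ be its zero set. If $x$ is regular in $\mathfrak g_0$ and $d_vP_x$ is surjective, then $x+v\notin Z$. Thus $Z$ misses the fibres $x+N$ over generic $x$, by Lemma 4. It meets $x+N$ in a proper closed subset whenever $x\in U$ is regular in $\mathfrak g_0$. The remaining $x$ form a set of codimension at least two. Hence $\operatorname{codim}Z\ge2$.

The differential of an invariant at $\xi$ lies in the stabiliser $\tilde{\mathfrak g}^\xi$, so the index is at least $l+r$. A generic $x\in\mathfrak g_0\subset L_m$ has stabiliser $\bigoplus_{k=0}^m t^k(\mathfrak g^x\cap\mathfrak g_{-k})$, of dimension $l+r$. So the index equals $l+r$.

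We finish with a standard degree comparison; compare [Y1]. Let $\pi$ be the Poisson bivector on $\tilde{\mathfrak g}^*$, and put $2\nu=\dim\tilde{\mathfrak g}-l-r$. Contracting $\pi^{\wedge\nu}$ with a constant volume form gives an $(l+r)$-form $\Pi$, whose coefficients are homogeneous of degree $\nu$. It vanishes exactly on $\tilde{\mathfrak g}^*_{\rm sing}$. At any other point $\xi$ it spans $\bigwedge^{l+r}\tilde{\mathfrak g}^\xi$.

Hence $\Pi=\lambda\Omega$ for a non-zero function $\lambda$ that is regular outside $Z$. Since $\operatorname{codim}Z\ge2$, this function is a polynomial. The coefficients of $\Omega$ are homogeneous of degree
$$
\sum_i(\deg F_i-1)+\sum_j(\deg H_j-1)=\frac{\dim\mathfrak g_0-r}{2}+\frac{\dim\mathfrak g-l}{2}=\nu .
$$
So $\lambda$ is constant, and $Z=\tilde{\mathfrak g}^*_{\rm sing}$. ∎

**Comparison with the generators in [Y2].** There, $\tilde{\mathfrak g}$ is viewed as a contraction of $\mathfrak g_0\oplus\mathfrak g$. The diagonal copy of $\mathfrak g_0$ has degree $0$, the space $\mathfrak g_i$ has degree $m-i$ for $0<i<m$, and the antidiagonal copy of $\mathfrak g_0$ has degree $m$.

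For $y\in\mathfrak g_0$, identify $y\in\tilde{\mathfrak g}$ with $(y,y)$ and $t^my$ with $\frac12(-y,y)$. The point $\sum t^ix_i\in L_m$ then corresponds to the pair
$$
\eta=-x_0+\tfrac12x_m,\qquad \mu=x_0+x_1+\dots+x_{m-1}+\tfrac12x_m .
$$
The highest component of a homogeneous polynomial is the coefficient of the lowest power of $t$ after the substitution $x_i\mapsto t^ix_i$. By Taylor's formula, the basic invariants
$$
F_i(-\eta),\qquad H_j(\mu)\ \ (r_j\ne0),\qquad H_j(\mu)-H_j(-\eta)\ \ (r_j=0)
$$
of $\mathfrak g_0\oplus\mathfrak g$ have highest components $F_i(x_0)$, $P_j$ and $P_j$, respectively. These are algebraically independent. So the displayed invariants form a good generating system of the shape asserted in [Y2, Theorem 4.5].

## References

[KL] D. Kazhdan, G. Lusztig, *Fixed point varieties on affine flag manifolds*, Israel J. Math. 62 (1988), 129–168.

[K] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963), 327–404.

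[P1] D. Panyushev, *Semi-direct products of Lie algebras and their invariants*, Publ. RIMS 43 (2007); arXiv:math/0506579.

[P2] D. Panyushev, *Periodic automorphisms of Takiff algebras, contractions, and θ-groups*, Transform. Groups 14 (2009); arXiv:0710.2113.

[PY1] D. Panyushev, O. Yakimova, *Periodic automorphisms, compatible Poisson brackets, and Gaudin subalgebras*, Transform. Groups 26 (2021); arXiv:2102.10065.

[PY2] D. Panyushev, O. Yakimova, *Invariants of twisted current algebras and related Poisson-commutative subalgebras*, arXiv:2507.07958.

[RT] M. Raïs, P. Tauvel, *Indice et polynômes invariants pour certaines algèbres de Lie*, J. Reine Angew. Math. 425 (1992), 123–140.

[Sl] W. Slofstra, *Twisted strong Macdonald theorems and adjoint orbits*, arXiv:1105.2971.

[St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[Y1] O. Yakimova, *One-parameter contractions of Lie–Poisson brackets*, J. Eur. Math. Soc. 16 (2014), 387–407.

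[Y2] O. Yakimova, *Some remarks on periodic gradings*, arXiv:2405.00599.

[Z] X. Zhu, *Frenkel–Gross' irregular connection and Heinloth–Ngô–Yun's are the same*, arXiv:1603.05796.
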